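\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=1ex,itemsep=0pt}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\had}{had}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\triqed}{\hfill\ensuremath{\vartriangleleft}\par\medskip}

\title{\textbf{Hadwiger's Conjecture for co-claw-free graphs\\ and antifork-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Hadwiger's Conjecture for the complement of every connected claw-free graph with independence number at least 3, using branch sets of size at most 2. Consequently, every minimal co-claw-free counterexample to the conjecture is triangle-free. We also show that a vertex-critical antifork-free graph with connected complement is co-claw-free or diamond-free, and deduce that every minimal antifork-free counterexample is diamond-free. These results generalize the theorems of Carter and Yip on $\{\text{co-claw},\text{co-gem}\}$-free graphs and $\{\text{fork},\text{antifork}\}$-free graphs. They also give Hadwiger's Conjecture for complements of quasi-line graphs and for $\{\text{antifork},P_6\}$-free graphs.
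\end{abstract}

\section{Introduction}

All graphs are finite and simple, except that a \textit{multigraph} may have parallel edges. We write $\chi(G)$ for the chromatic number of $G$, $\omega(G)$ for its clique number, and $\had(G)$ for the order of its largest complete minor. A graph is \textit{$H$-free} if it has no induced copy of $H$, and similarly for a set of graphs. It is \textit{anticonnected} if its complement is connected, and \textit{critical} if deleting any vertex lowers its chromatic number. The \textit{join} of two graphs is their disjoint union together with all edges between them.

This paper concerns the following conjecture from 1943.

\begin{conjecture}[Hadwiger~\cite{Had}]
Every graph $G$ satisfies $\had(G)\ge\chi(G)$.
\end{conjecture}

It holds when $\chi(G)\le 6$~\cite{RST}. A recent preprint~\cite{OAI} gives counterexamples with independence number 2, so the task now is to find the classes in which it holds.

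The \textit{co-claw} is $K_3\sqcup K_1$, the complement of the claw $K_{1,3}$. The \textit{co-gem} is $P_4\sqcup K_1$, and the \textit{diamond} is $K_4$ with one edge deleted. The \textit{antifork}, also called the kite, is a diamond with a pendant vertex attached to a vertex of degree 2; its complement is the \textit{fork}. Carter and Yip~\cite{CY} proved Hadwiger's Conjecture for $\{\text{co-claw},\text{co-gem}\}$-free graphs and for $\{\text{fork},\text{antifork}\}$-free graphs. We study what happens when the co-gem and the fork are no longer excluded.

\begin{theorem}\label{thm:coclaw}
If $G$ is co-claw-free and anticonnected and contains a triangle, then $\had(G)\ge\chi(G)$.
\end{theorem}

\begin{theorem}\label{thm:antifork}
If $G$ is antifork-free and every diamond-free induced subgraph of $G$ satisfies Hadwiger's Conjecture, then $\had(G)\ge\chi(G)$.
\end{theorem}

Let us explain the hypotheses. Carter and Yip observed that Hadwiger's Conjecture for co-claw-free graphs includes the triangle-free case, which to our knowledge is still open (see~\cite{BFSSZ}). The same is true if one merely asks for a triangle, since a join of triangle-free graphs is co-claw-free. Theorem~\ref{thm:coclaw} shows that there is no further obstacle: the conjecture holds for all co-claw-free graphs if and only if it holds for all triangle-free graphs. Likewise, diamond-free graphs are antifork-free, and Theorem~\ref{thm:antifork} makes these two cases equivalent. We do not settle the triangle-free or diamond-free case. One cannot instead keep only the co-gem or only the fork, because the counterexamples of~\cite{OAI} contain neither.

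Apart from~\cite{CY}, the closest work we know of is the following. Chudnovsky and Seymour~\cite{CS} proved that the graphs in Theorem~\ref{thm:coclaw} satisfy $\chi(G)\le2\omega(G)$, and hence $\had(G)\ge\chi(G)/2$. Micu~\cite{Micu} proved Hadwiger's Conjecture for $2K_2$-free graphs, and one step of our proof is his argument, as presented in~\cite{ST}. Our main tool for Theorem~\ref{thm:antifork} is a new structure theorem for critical antifork-free graphs (Theorem~\ref{thm:structure}). It has a precursor due to Fraser, Hamel, and Ho\`ang~\cite{FHH} (see also~\cite[Lemma~3.1]{CWX}): a connected $\{C_4,\text{antifork}\}$-free graph with no clique cutset is the join of a possibly empty clique and a diamond-free graph. Our proofs of the two theorems are self-contained. Unlike those in~\cite{CY}, they use neither the Strong Perfect Graph Theorem nor the structure theorem of Chudnovsky, Cook, and Seymour~\cite{CCS}.

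Two disjoint sets of vertices \textit{touch} if some edge joins them. A \textit{$K_t$-model} consists of $t$ disjoint, connected, pairwise touching sets, called \textit{branch sets}. Following~\cite{CY}, a model is \textit{small} if all its branch sets have at most two vertices, and \textit{semi-small} if all but at most one do. The largest order of a small clique model in $G$ is $\had_2(G)$, and that of a semi-small one is $\had_2^+(G)$. Carter and Yip obtained $\had_2\ge\chi$ for their first class and $\had_2^+\ge\chi$ for their second. Our results also hold in these stronger forms.

\begin{theorem}\label{thm:strong_coclaw}
If $G$ is co-claw-free and anticonnected and contains a triangle, then $\had_2(G)\ge\chi(G)$.
\end{theorem}

\begin{theorem}\label{thm:strong_antifork}
Let $h$ be one of $\had$, $\had_2^+$ and $\had_2$. Suppose that $h(G)<\chi(G)$, and that $h(H)\ge\chi(H)$ for every proper induced subgraph $H$ of $G$. If $G$ is antifork-free, then $G$ is diamond-free. If $G$ is co-claw-free, then $G$ is triangle-free.
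\end{theorem}

A graph is \textit{quasi-line} if every neighborhood is the union of two cliques. Hadwiger's Conjecture is known for line graphs of multigraphs~\cite{RS} and, more generally, for quasi-line graphs~\cite{CF}. We obtain it for their complements, among other classes.

\begin{corollary}\label{cor:classes}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item If $\overline G$ is quasi-line, then $\had_2^+(G)\ge\chi(G)$.
\item If $\overline G$ is the line graph of a multigraph, then $\had_2(G)\ge\chi(G)$.
\item If $G$ is $\{\text{co-claw},P_6\}$-free, then $\had_2(G)\ge\chi(G)$.
\item If $G$ is $\{\text{antifork},P_6\}$-free, then $\had(G)\ge\chi(G)$.
\item If $G$ is antifork-free and $\chi(H)\le\omega(H)+1$ for every diamond-free induced subgraph $H$ of $G$, then $\had_2^+(G)\ge\chi(G)$.
\end{enumerate}
\end{corollary}

Since $P_6$ contains an induced co-gem, (c) extends~\cite[Theorem~1.5]{CY}. Since $\{\text{fork},\text{diamond}\}$-free graphs satisfy $\chi\le\omega+1$~\cite{Ran}, (e) extends~\cite[Theorem~1.4]{CY}. Part (b) is proved in~\cite{CY} for triangle-free multigraphs. That paper also announces a computer-assisted proof by Carter for all multigraphs, so in (b) only the proof is new.

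\medskip
\textbf{Outline of the paper.} Section~\ref{sec:coclaw} proves Theorem~\ref{thm:strong_coclaw}, and hence Theorem~\ref{thm:coclaw}. Section~\ref{sec:antifork} proves the structure theorem and deduces Theorem~\ref{thm:strong_antifork}, and hence Theorem~\ref{thm:antifork}. Section~\ref{sec:further} contains the proof of Corollary~\ref{cor:classes} and two open problems.

\section{Proof of Theorem~\ref{thm:strong_coclaw}}\label{sec:coclaw}

Two disjoint sets are \textit{complete} if all edges between them are present, and \textit{anticomplete} if none is. A set $X$ \textit{dominates} a vertex if that vertex has a neighbor in $X$, and dominates a set if it dominates each element. We write $M(X)$ for the set of vertices not dominated by $X$, and we identify edges and triangles with their vertex sets. Two facts are used throughout.
\begin{itemize}
\item A graph is co-claw-free if and only if every triangle dominates every vertex.
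\item If $u,v$ are distinct non-adjacent vertices of a critical graph, then some neighbor of $u$ is not adjacent to $v$. (Otherwise $u$ could take the color of $v$.)
\end{itemize}

The plan is to show that in a minimal counterexample, no edge lies in both a triangle and an induced $2K_2$. After that, Micu's argument almost finishes the proof. The main work is in the following lemma.

\begin{lemma}\label{lem:rooted}
Let $G$ be co-claw-free, and let $(R,D)$ be a partition of $V(G)$ such that $D\neq\varnothing$ and every edge of $G[R]$ dominates $D$. Suppose $G[R]$ has an induced $2K_2$ whose edges lie in no triangle of $G$. Then $G$ has a small $K_{\chi(G)}$-model in which every branch set meets $R$.
\end{lemma}

\begin{proof}
Call a clique model \textit{rooted} if it is small and all its branch sets meet $R$. Let $a_+a_-$ and $b_+b_-$ be the edges of a $2K_2$ as in the statement. Give each vertex $v$ a \textit{type} $st$ with $s,t\in\{+,-,0\}$. Here $s=+$ if $v$ is adjacent to $a_+$, $s=-$ if $v$ is adjacent to $a_-$, and $s=0$ otherwise; $t$ is defined in the same way from $b_+$ and $b_-$. Let $V_{st}$ be the set of vertices of type $st$, and put $F=V_{00}$. A type is \textit{full} if neither coordinate is $0$.

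Every vertex of $D$ has a full type. Let $D_\tau=D\cap V_\tau$, and let $\Sigma$ be the set of types $\tau$ with $D_\tau\ne\varnothing$. Choose the $2K_2$ so that $|\Sigma|$ is maximum.

Every triangle dominates $\{a_+,a_-,b_+,b_-\}$. This gives the next two statements; for the first, use the triangle formed by the two vertices and their common neighbor in that set.
\begin{enumerate}[label=(\arabic*),series=facts]
\item\label{f1} If two adjacent vertices have the same non-zero sign in one coordinate, then they have opposite non-zero signs in the other.
\item\label{f2} If one vertex of a triangle is in $F$, then the other two have full types that differ in both coordinates.
\end{enumerate}
We also have a supply of rooted models.
\begin{enumerate}[resume*=facts]
\item\label{f3} If $x_\tau\in V_\tau$ is given for some of the full types $\tau$, then the corresponding sets among
\[\{a_+,x_{++}\},\quad\{b_+,x_{-+}\},\quad\{a_-,x_{--}\},\quad\{b_-,x_{+-}\}\]
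form a rooted model.
\end{enumerate}
Indeed, each $x_\tau$ is adjacent to the first element of the cyclically next set, and the remaining two pairs of sets touch through $a_+a_-$ and $b_+b_-$.

Let $L$ be the set of vertices of $R$ that have a neighbor in $D_\tau$ for every $\tau\in\Sigma$. For $\tau\in\Sigma$, the set $D_\tau\cup(R\cap M(D_\tau))$ is stable, by~\ref{f1} and because every edge of $G[R]$ dominates $D_\tau$. These sets cover $V(G)\setminus L$, so
\[\chi(G)\le|\Sigma|+\chi(G[L]).\]

Put $L_0=L\cap F$ and $L_1=L\setminus F$. Say that $r\in R\setminus F$ \textit{agrees} with a full type $\tau$ if each non-zero coordinate of the type of $r$ equals the corresponding coordinate of $\tau$. If $r$ agrees with $\tau$, then $r$ has no neighbor in $D_\tau$, by~\ref{f1}. If not, then $r$ has a neighbor in $\{a_+,a_-,b_+,b_-\}$ that is anticomplete to $D_\tau$. The edge between them dominates $D_\tau$, so $r$ is complete to $D_\tau$. Together with~\ref{f2}, this yields:
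\begin{enumerate}[resume*=facts]
\item\label{f4} The vertices of $L_1$ agree with no type in $\Sigma$, and are complete to $D$. If $r\in L_1$ has a neighbor in $L_0$, then $r$ has a full type that differs in both coordinates from every type in $\Sigma$.
\end{enumerate}

\medskip\noindent\textit{Case 1: $G[L_0]$ has an edge $c_+c_-$.}
By~\ref{f2} this edge is in no triangle, so it could be used in place of either edge of our $2K_2$. For each $\tau\in\Sigma$ and each sign $u$, some vertex $d_{\tau u}\in D_\tau$ is adjacent to $c_u$. Hence a suitable replacement gives two types in $D$ if $|\Sigma|=1$, and four types if $|\Sigma|\ge2$ (keep a coordinate in which two members of $\Sigma$ differ). By maximality, $|\Sigma|=4$, and so $L=L_0$ by~\ref{f4}.

Fix $d\in D$. Its non-neighbors in $L$ form a stable set by hypothesis, and its neighbors in $L$ form a stable set by~\ref{f2}. Thus $\chi(G)\le6$. A rooted $K_6$-model is given by
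\[\{a_+,d_{++-}\},\ \{a_-,d_{--+}\},\ \{b_+,d_{-++}\},\ \{b_-,d_{+--}\},\ \{c_+,d_{+-+}\},\ \{c_-,d_{-+-}\}.\]
To check this, note that $d_{stu}$ is adjacent to $a_s$, $b_t$ and $c_u$. If $s=t$, then the partner of $a_s$ is adjacent to $b_t$, and if $s\ne t$, then the partner of $b_t$ is adjacent to $a_s$. The same holds with $(b,c)$ or $(c,a)$ in place of $(a,b)$.

\medskip\noindent\textit{Case 2: $L_0$ is stable and $|\Sigma|\ge2$.}
By~\ref{f4}, the vertices of $L_0$ are isolated in $G[L]$, and each vertex of $L_1$ agrees with one of the at most two full types outside $\Sigma$. Suppose two adjacent vertices of $L_1$ agree with the same full type $st$. By~\ref{f1} their types are $s0$ and $0t$. Between them they agree with three full types, contrary to~\ref{f4}. Hence $G[L]$ is bipartite.

Let $K$ be a maximum clique of $G[L]$, possibly empty. Then $\chi(G)\le|\Sigma|+|K|$. Either $|K|\le1$ or $K\subseteq L_1$, so for each $\tau\in\Sigma$ there is $x_\tau\in D_\tau$ complete to $K$. If both signs occur in each coordinate among the types in $\Sigma$, then none of $a_+,a_-,b_+,b_-$ is in $L$, and we take the model from~\ref{f3}. Otherwise we may assume by symmetry that $\Sigma=\{++,+-\}$. Then $b_+,b_-\notin L$, and we take $\{b_+,x_{++}\}$ and $\{b_-,x_{+-}\}$. Either way, adding the vertices of $K$ as singletons gives a rooted model of order $|\Sigma|+|K|$.

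\medskip\noindent\textit{Case 3: $L_0$ is stable and $|\Sigma|=1$.}
We may assume that $\Sigma=\{++\}$. Fix $d\in D$. By~\ref{f1} and~\ref{f4}, the three sets
\[L_0\cup V_{+-}\cup V_{0-},\qquad V_{-+}\cup V_{-0},\qquad V_{--}\]
are stable and cover $L$. So $\chi(G)\le4$, and~\ref{f3} suffices if all four full types occur in $G$. Otherwise, after possibly swapping the coordinates, $V_{--}$ or $V_{-+}$ is empty. Then the union of the last two sets is stable, and $\chi(G)\le3$.

Suppose some vertex $x$ has a full type other than $++$. By symmetry we may assume that $x$ is adjacent to $b_-$, and then $\{a_+,a_-\},\{b_+,d\},\{b_-,x\}$ is a rooted $K_3$-model. So assume there is no such $x$. If $G[L]$ has an edge $yz$, then its ends have types $-0$ and $0-$. Neither end is $a_+$, since $a_+$ has type $-0$ and has no neighbor of type $0-$. By~\ref{f4}, $\{y\},\{z\},\{a_+,d\}$ is a rooted $K_3$-model. Finally, if $L$ is stable, then $\chi(G)\le2$ and we take $\{a_+\},\{a_-\}$.
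\end{proof}

The next lemma is in the spirit of the lemmas of Ben Rebea and Fouquet on claw-free graphs~\cite{Fou}. We include the short proof.

\begin{lemma}\label{lem:wheel}
In an anticonnected co-claw-free graph, no vertex is complete to an induced odd cycle of length at least 7.
\end{lemma}

\begin{proof}
Let $C=c_1\cdots c_n$ be such a cycle, and suppose the set $Z$ of vertices complete to $C$ is non-empty. By anticonnectivity, there are non-adjacent vertices $z\in Z$ and $d\notin Z$. Note that $d$ is not on $C$. Each edge of $C$ forms a triangle with $z$, and so dominates $d$. As $n$ is odd, $d$ has two consecutive neighbors on $C$, say $c_1$ and $c_2$. The triangle $dc_1c_2$ dominates $C$, so $d$ is adjacent to $c_4,\dots,c_{n-1}$. Since $d\notin Z$, we may assume that $d$ is not adjacent to $c_3$. Now the triangle $dc_5c_6$ does not dominate $c_3$, a contradiction.
\end{proof}

For the induction we need a hereditary class. Call a graph \textit{tame} if it is an induced subgraph of an anticonnected co-claw-free graph that contains a triangle. (This is the complement of a notion from~\cite{CS}.) Call a graph \textit{exceptional} if it has chromatic number 3 and girth at least 7.

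\begin{proof}[Proof of Theorem~\ref{thm:strong_coclaw}]
We show that every tame graph $G$ that is not exceptional satisfies $\had_2(G)\ge\chi(G)$. Let $G$ be a counterexample with the fewest vertices, and let $k=\chi(G)$. A cycle of length at most 6 has a small $K_3$-model, so $k\ge4$. It follows that $G$ is critical. Also $\omega(G)<k$.

If some vertex of $G$ is complete to a set $Z$, then $G[Z]$ is not exceptional by Lemma~\ref{lem:wheel}, and so
\begin{equation}\label{eq:Z}
\had_2(G[Z])\ge\chi(G[Z]).\tag{$*$}
\end{equation}
In particular, $G$ is anticonnected, since otherwise we could combine models from the two sides of a join.

\begin{claim}
$G$ contains a triangle.
\end{claim}

Suppose not. Let $G^*$ be an anticonnected co-claw-free graph with a triangle that has $G$ as an induced subgraph. Choose $Y\supseteq V(G)$ maximal such that $G^*[Y]$ is triangle-free and anticonnected. Some vertex $z\notin Y$ has a non-neighbor $m\in Y$, and by maximality there is a triangle $zuv$ with $u,v\in Y$. Let $R$ be the set of neighbors of $z$ in $V(G)$, and let $D=V(G)\setminus R$. Every edge of $G[R]$ dominates $D\cup\{m\}$. Since $G^*[Y]$ is triangle-free, each vertex of $D\cup\{m\}$ is adjacent to exactly one end of each such edge. So $G[R]$ is bipartite. The graph $G[D]$ is also bipartite, because $uv$ dominates $D$. As $k\ge4$, both of these graphs have edges.

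If two components of $G[R]$ have edges, then Lemma~\ref{lem:rooted} gives a small $K_k$-model. So exactly one does; let $(A,B)$ be its bipartition. Every vertex of $D$ is complete to one of $A,B$ and anticomplete to the other. Since $G$ is triangle-free, $G[A\cup B\cup D]$ is bipartite. The remaining vertices form a stable set, so $k\le3$, a contradiction.\triqed

\begin{claim}\label{cl:stable}
If an edge $e$ lies in a triangle, then $M(e)$ is stable.
\end{claim}

Suppose $f$ is an edge inside $M(e)$. Since triangles dominate, a vertex is complete to $e$ if and only if it is complete to $f$. Let $Z\ne\varnothing$ be the set of such vertices. Let $R$ be the set of vertices outside $Z$ that are complete to $Z$, and let $D=V(G)\setminus(Z\cup R)$. Then $e,f\subseteq R$, and neither edge is in a triangle of $G\setminus Z$. Since $G$ is anticonnected, $D\ne\varnothing$. Every $d\in D$ has a non-neighbor in $Z$, which forms a triangle with every edge of $G[R]$. Hence every such edge dominates $D$.

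By Lemma~\ref{lem:rooted}, $G\setminus Z$ has a small clique model of order $\chi(G\setminus Z)$ whose branch sets all meet $R$. Adding the model from~\eqref{eq:Z} gives a small clique model of order $\chi(G\setminus Z)+\chi(G[Z])\ge k$, a contradiction.\triqed

\begin{claim}\label{cl:gem}
$G$ has an induced path $v_1v_2v_3v_4$ and a vertex $c$ complete to it.
\end{claim}

Let $S$ be a maximum clique. Every vertex outside $S$ has one or two non-neighbors in $S$. For $s\in S$, let $Q_s$ consist of $s$ and the vertices outside $S$ whose only non-neighbor in $S$ is $s$. Each $Q_s$ is stable, because $S$ is maximum.

Suppose $|S|\ge4$. Since $k>|S|$, some vertex $u\notin S$ has two non-neighbors $s,t\in S$. Let $u'$ be a neighbor of $u$ not adjacent to $t$. By Claim~\ref{cl:stable} applied to $st$, the vertex $u'$ is adjacent to $s$. So $tsu'u$ is an induced path. At most three vertices of $S$ are non-adjacent to $u$ or to $u'$, and any other vertex of $S$ serves as $c$.

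Now suppose $S=\{s_1,s_2,s_3\}$, with indices modulo 3. The three sets $Q_{s_i}\cup M(s_is_{i+1})$ cover $V(G)$, so one of them contains an edge. By Claim~\ref{cl:stable}, this edge joins some $u'\in Q_{s_i}\setminus\{s_i\}$ to some $u\in M(s_is_{i+1})$. Then $s_is_{i+1}u'u$ is an induced path, and $s_{i+2}$ is complete to it.\triqed

We now apply Micu's argument. By Claim~\ref{cl:stable}, the sets $M(v_1v_2)\cup\{v_2\}$ and $M(v_3v_4)\cup\{v_3\}$ are stable, and their union contains $v_1,\dots,v_4$. Let $H$ be obtained by deleting this union. Then $\chi(H)\ge k-2$. The edges $v_1v_2$ and $v_3v_4$ touch and both dominate $V(H)$, so $\had_2(H)<k-2$. By minimality, $H$ is exceptional. Therefore $2\le\had_2(H)<k-2\le3$, and so $k=5$.

Let $C$ be an induced cycle of $H$. It has length at least 7, so by Claim~\ref{cl:stable} none of its edges lies in a triangle of $G$. Let $w$ be a neighbor of $v_1$ not adjacent to $v_3$. Then $w\notin\{c,v_1,\dots,v_4\}$. The triangle $cv_2v_3$ dominates $w$, so $w$ is adjacent to $c$ or $v_2$. Thus $v_1w$, $v_2c$ and $v_3v_4$ are disjoint edges, each in a triangle. By Claim~\ref{cl:stable}, each of them touches every edge disjoint from it.

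Suppose both $c$ and $w$ are on $C$. They are non-adjacent, as otherwise an edge of $C$ would lie in the triangle $cwv_1$. Hence $w$ is adjacent to $v_2$. Some neighbor $w'$ of $w$ on $C$ is not adjacent to $c$. The triangle $cv_1v_2$ dominates $w'$, so $ww'$ lies in a triangle with $v_1$ or $v_2$, a contradiction.

So our three edges use at most one vertex of $C$. Two disjoint touching edges of $C$ that avoid them complete a small $K_5$-model. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong_antifork}}\label{sec:antifork}

The link between the antifork and the co-claw is the following structure theorem.

\begin{theorem}\label{thm:structure}
Every critical anticonnected antifork-free graph is co-claw-free or diamond-free.
\end{theorem}

A vertex outside a set $X$ is \textit{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. A set on which no vertex is mixed is a \textit{module}. Two triangles are \textit{linked} if their union induces a diamond. We will show that, starting from any diamond, chains of linked triangles reach every vertex.

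\begin{proof}
Let $G$ be critical, anticonnected and antifork-free, and suppose $G$ has an induced diamond. Let $k=\chi(G)$.

\begin{claim}\label{cl:prime}
$G$ has no module $X$ with $2\le|X|<|V(G)|$.
\end{claim}

Suppose $X$ is one. By criticality, $X$ contains an edge $xx'$. Let $N$ be the set of vertices complete to $X$, and let $W=V(G)\setminus(X\cup N)$. By anticonnectivity, $W\neq\varnothing$. No $w\in W$ is mixed on a non-adjacent pair $u,v\in N$, since $\{x,x',u,v,w\}$ would induce an antifork. Hence the vertex sets $N_1,\dots,N_p$ of the components of $\overline G[N]$ are modules of $G$.

Take a $(k-1)$-coloring of $G\setminus X$. We can recolor each module $N_i$ with $\chi(G[N_i])$ of the colors already on it. Then only $\chi(G[N])$ colors appear on $N$. Since $W\ne\varnothing$, we have $\chi(G[X])+\chi(G[N])=\chi(G[X\cup N])\le k-1$. So the coloring extends to $X$, a contradiction.\triqed

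Fix any triangle that lies in an induced diamond. Let $\Tc$ be the set of triangles reachable from it by chains of linked triangles, and call these \textit{members}. Let $U$ be their union, so $|U|\ge4$. Since $G$ is antifork-free, linked triangles dominate the same vertices. We obtain:
\begin{enumerate}[label=(T\arabic*),series=tri]
\item\label{t1} All members dominate the same vertices. In particular, each dominates $U$.
\item\label{t2} A vertex with exactly two neighbors in a member forms a member with those two neighbors.
\item\label{t3} A vertex outside $U$ has the same number of neighbors in every member, and this number is 0, 1 or 3.
\end{enumerate}
Here~\ref{t3} follows from~\ref{t1} and~\ref{t2}, because the number changes by at most one between linked triangles.

A \textit{transversal} is a set $I\subseteq U$ containing exactly one vertex of each member. With respect to $I$, that vertex is the \textit{apex} of the member, and the opposite edge is its \textit{base}. Linked members have the same apex or the same base.

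\begin{claim}\label{cl:complete}
Let $I$ be a transversal, and suppose $v\in U$ is complete to a member. Then $v\notin I$, and there are three members with a common apex whose bases form a triangle.
\end{claim}

Follow a chain from a member to which $v$ is complete to a member containing $v$. We find linked members $pqr$ and $p'qr$ such that $v$ is complete to the first but not the second. By~\ref{t2}, $vqr\in\Tc$. Let $P=\{y:yqr\in\Tc\}$, and let $P_0$ be the vertex set of the component of $G[P]$ containing the edge $vp$. By Claim~\ref{cl:prime}, some vertex $w$ is mixed on $P_0$. So there are adjacent $y,y'\in P_0$ such that $w$ is adjacent to $y$ but not to $y'$.

Now $w\notin P\cup\{q,r\}$, and $w\in U$ by~\ref{t3}. Applying~\ref{t1} and~\ref{t2} to $y'qr$, we see that $w$ is adjacent to exactly one of $q$ and $r$, say $r$. Two more applications of~\ref{t2} give $wyr\in\Tc$ and then $y'yr\in\Tc$. Thus $r$ forms a member with each edge of the triangle $yy'q$. No set contains exactly one end of each edge of a triangle, so $r\in I$. Since $vqr\in\Tc$, we get $v\notin I$.\triqed

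\begin{claim}\label{cl:transversal}
Let $I$ be a transversal. Then no vertex outside $U$ is mixed on $I$, every base dominates $I$, and $I$ is stable.
\end{claim}

If two linked members have different apexes, then by~\ref{t3} these apexes have the same neighbors outside $U$. This proves the first statement.

Let $v\in I$. Some base dominates $v$. If not all do, then there are linked members $abc$ and $ab'c$ with apex $a$ such that $v$ is adjacent to $b$ but to neither $b'$ nor $c$. By~\ref{t1}, $v$ is adjacent to $a$. By~\ref{t2}, $vab$ is a member with two vertices in $I$, a contradiction.

Finally, suppose $a,v\in I$ are adjacent, and let $abc$ be a member with apex $a$. We have shown that $v$ has a neighbor in $\{b,c\}$. If it has only one, then~\ref{t2} again gives a member with two vertices in $I$. So $v$ is complete to $abc$, contrary to Claim~\ref{cl:complete}.\triqed

\begin{claim}\label{cl:span}
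$U=V(G)$.
\end{claim}

Suppose not. By Claim~\ref{cl:prime}, some vertex is mixed on $U$, and by~\ref{t3} its neighbors in $U$ form a transversal $I$. Let $J=U\setminus I$, and let $\Gamma$ be the graph on $J$ whose edges are the bases.

It suffices to show that $\Gamma$ is bipartite. Indeed, $U$ is then partitioned into three transversals. Fix a member $T$, map each of the three transversals to its vertex in $T$, and fix all vertices outside $U$. By Claim~\ref{cl:transversal}, this is a homomorphism from $G$ to the proper induced subgraph $G\setminus(U\setminus T)$, contrary to criticality.

Suppose first that $I=\{a\}$. Then $a$ is complete to $J$, so by Claim~\ref{cl:prime} some vertex outside $U$ is mixed on $J$. Its neighbors in $U$ form a transversal that meets $J$. This transversal is stable, so it avoids $a$ and contains exactly one end of every edge of $\Gamma$. Thus $\Gamma$ is bipartite.

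So assume $|I|\ge2$. By Claim~\ref{cl:transversal} and criticality, for any distinct $a,a'\in I$, some vertex of $J$ is adjacent to $a$ but not to $a'$. In particular, every vertex of $I$ has a non-neighbor in $J$. Since no member lies inside $J$, \ref{t1} and~\ref{t2} give:
\begin{enumerate}[resume*=tri]
\item\label{t4} If $a\in I$ and $m\in J$ are non-adjacent, then $m$ is adjacent to exactly one end of the base of each member with apex $a$.
\end{enumerate}
Hence the bases of the members with a given apex form a bipartite graph. By Claim~\ref{cl:complete}, no vertex of $U$ is complete to a member. Therefore~\ref{t2} becomes:
\begin{enumerate}[resume*=tri]
\item\label{t5} A vertex of $U$ adjacent to two vertices of a member forms a member with them.
\end{enumerate}

We next show that no base lies in an induced 5-cycle of $G[J]$. Suppose one does, and let $mnm'$ be the path formed by the other three vertices of the cycle. Call a base \textit{good} if it completes this path to an induced 5-cycle. Let $abc$ be a member with apex $a$ and a good base, where $c$ is adjacent to $m$ and $b$ to $m'$. By~\ref{t1}, $a$ is adjacent to $n$. If $a$ is adjacent to $m$, then $acm\in\Tc$ by~\ref{t5}, and so $a$ is adjacent to $m'$ by~\ref{t1}. By~\ref{t5}, all five edges of the cycle then form members with $a$, which is impossible since such edges form a bipartite graph. Thus $a$ is not adjacent to $m$, and likewise not to $m'$.

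Now consider a member linked to $abc$ with a different base; by symmetry it is $ab'c$. Then $b'\notin\{m,n,m'\}$, since $b'$ is adjacent to both $a$ and $c$. By~\ref{t4}, $b'$ is adjacent to $m'$ and not to $m$. Also $b'$ is not adjacent to $n$, for otherwise $ab'n\in\Tc$ and $m'$ violates~\ref{t4}. So $b'c$ is good. It follows that every base is good. This is absurd, because $n$ belongs to a base.

We can now 2-color $\Gamma$. Choose linked members $abc$ and $a'bc$ with distinct apexes $a$ and $a'$. Let $K$ be the component of $G[J\cap N_G(a)]$ containing $bc$, and put
\[W=(J\cap N_G(a))\setminus V(K),\qquad Y=J\setminus N_G(a).\]
By~\ref{t5}, every edge of $K$ forms a member with $a$. So $K$ has a bipartition $(B,C)$ with $b\in B$ and $c\in C$. By~\ref{t4}, $Y$ splits into a set $Y_B$ anticomplete to $B$ and complete to $C$, and a set $Y_C$ anticomplete to $C$ and complete to $B$. No base lies in $Y$, since every base dominates $a$. Hence $B\cup Y_B$ and $C\cup Y_C$ are stable in $\Gamma$.

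It remains to color $W$, which is anticomplete to $V(K)$. By~\ref{t1} applied to $a'bc$, the vertex $a'$ is complete to $W$. Let $u\in J$ be adjacent to $a$ but not to $a'$. Then $u$ has a neighbor in $\{b,c\}$, so $u\in V(K)$. A base inside $W$ would form a member with $a'$ by~\ref{t5}, and this member would not dominate $u$. Hence $W$ is stable in $\Gamma$. Finally, suppose $n\in W$ has $\Gamma$-neighbors $m\in Y_B$ and $m'\in Y_C$. These are non-adjacent in $G$, since otherwise~\ref{t5} gives a member inside $J$. Then $bcmnm'$ is an induced 5-cycle containing a base, a contradiction. So each vertex of $W$ has $\Gamma$-neighbors in at most one of the two color classes, and $\Gamma$ is bipartite.\triqed

The initial triangle was arbitrary. By~\ref{t1} and Claim~\ref{cl:span}, every triangle that lies in an induced diamond therefore dominates $V(G)$.

Suppose, for a contradiction, that some triangle $T_0=x_1x_2x_3$ has $M(T_0)\neq\varnothing$. Then $T_0$ lies in no induced diamond. So the vertices outside $T_0$ are partitioned into $M(T_0)$, the set $Z$ of vertices complete to $T_0$, and the sets $X_i$ of vertices whose only neighbor in $T_0$ is $x_i$. Put $X=X_1\cup X_2\cup X_3$. No pair $\{x_i,x_j\}$ is a module, so at least two of the $X_i$ are non-empty.

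\begin{claim}\label{cl:ZX}
$Z$ is anticomplete to $X$.
\end{claim}

Let $Z_1$ be the set of vertices of $Z$ with a neighbor in $X$. Suppose $z\in Z_1$, say with a neighbor $w\in X_1$. The triangles $zx_1x_2$ and $zx_1x_3$ are linked to $zx_1w$, so they dominate $V(G)$. Hence $z$ is complete to $M(T_0)\cup X_2\cup X_3$. Repeating this with a vertex of $X_2\cup X_3$ in place of $w$ shows that $z$ is complete to $X_1$ too. If $z$ had a non-neighbor $z'\in Z\setminus Z_1$, then each triangle $z'x_ix_j$ would be linked to $zx_ix_j$ and would dominate $V(G)$. This would give $z'$ a neighbor in $X$. So $Z_1$ is complete to $V(G)\setminus Z_1$, and $Z_1=\varnothing$ by anticonnectivity.\triqed

By Claim~\ref{cl:span}, some member meets $X$ and some member meets $M(T_0)$. A member meeting $X$ avoids $Z$, by Claim~\ref{cl:ZX}. A member meeting $M(T_0)$ also meets $Z$, because its other two vertices lie outside $T_0$ and dominate $T_0$. So there are linked members $T$ and $T'$ such that $T$ meets $Z$ and $T'$ does not. Then $T$ avoids $X$, while $T'\subseteq T_0\cup X$. Their common edge therefore lies in $T_0$. No vertex of $X$ is complete to that edge, so $T'=T_0$. But $T_0$ lies in no induced diamond. This contradiction shows that $G$ is co-claw-free.
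\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong_antifork}]
Deleting vertices does not increase $h$, so $G$ is critical. If $G$ is the join of non-empty graphs $A$ and $B$, then $h(G)\ge h(A)+h(B)\ge\chi(G)$. The first inequality is clear for $\had$ and $\had_2$. For $\had_2^+$ we use an observation from~\cite{CY}: if both models have a branch set of size greater than 2, replace these two sets by two disjoint edges between them. Hence $G$ is anticonnected.

As $h\ge\had_2$, Theorem~\ref{thm:strong_coclaw} shows that $G$ is not a co-claw-free graph with a triangle. This is the second statement, and the first follows from it by Theorem~\ref{thm:structure}.
\end{proof}

\section{Further results and open problems}\label{sec:further}

We first derive the applications stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Each of the five classes is hereditary, so let $G$ be a minimal counterexample. By Theorem~\ref{thm:strong_antifork}, $G$ is triangle-free in (a)--(c) and diamond-free in (d) and (e).
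\begin{enumerate}[(a)]
\item The neighbors of a vertex form a stable set, and its non-neighbors form two stable sets. So $\chi(G)\le3$, and every cycle has a semi-small $K_3$-model.
\item As in (a), $\chi(G)\le3$. Since $\had_2(C_5)=3$, it suffices to exclude an induced cycle $e_1\cdots e_n$ with $n\ge7$. View the $e_i$ as edges of the multigraph; two of them are disjoint exactly when they are consecutive. Each of $e_4,e_5,e_6$ meets both $e_1$ and $e_2$, and so has its ends among their four ends. As $e_4$ and $e_6$ are disjoint from $e_5$, they are parallel. But $e_3$ meets $e_6$ and not $e_4$.
\item Every triangle-free $P_6$-free graph is 4-colorable, and contains the Gr\"otzsch graph unless it is 3-colorable~\cite{RSTe}. If $\chi(G)=3$, then a shortest odd cycle has length 5 and we are done. The Gr\"otzsch graph consists of a cycle $u_1\cdots u_5$, vertices $v_i$ adjacent to $u_{i-1}$ and $u_{i+1}$, and a vertex $w$ adjacent to all $v_i$. It has the small $K_4$-model $\{w\},\{v_1,u_2\},\{v_2,u_3\},\{v_3,u_4\}$.
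\item Every $\{P_6,\text{diamond}\}$-free graph satisfies $\chi\le\max\{6,\omega\}$~\cite{GHJM}, and Hadwiger's Conjecture holds when $\chi\le6$~\cite{RST}.
\item We argue as in~\cite{CV,CY}. The graph $G$ is critical with $\chi(G)=\omega(G)+1$. So it has no clique cutset and has minimum degree at least $\omega(G)$. If $K$ is a maximum clique, then $V(G)\setminus K$ and the singletons of $K$ form a semi-small $K_{\chi(G)}$-model.\qedhere
\end{enumerate}
\end{proof}

Theorem~\ref{thm:structure} also transfers coloring bounds from diamond-free graphs to antifork-free graphs. Here is one example.

\begin{proposition}
Every $\{\text{antifork},P_6\}$-free graph $G$ satisfies $\chi(G)\le2\omega(G)$.
\end{proposition}

\begin{proof}
Both $\chi$ and $\omega$ are additive under joins, so we may assume that $G$ is critical and anticonnected. If $\omega(G)\le2$, use the bound from~\cite{RSTe} quoted above. Otherwise $G$ has a triangle. By Theorem~\ref{thm:structure}, either $G$ is diamond-free and $\chi(G)\le\max\{6,\omega(G)\}$ by~\cite{GHJM}, or $G$ is co-claw-free and $\chi(G)\le2\omega(G)$ by~\cite{CS}.
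\end{proof}

Joins of copies of the Gr\"otzsch graph attain this bound.

We end with two problems. The first asks whether our two reductions can be brought to the same endpoint.

\begin{problem}
Does Hadwiger's Conjecture for triangle-free graphs imply Hadwiger's Conjecture for diamond-free graphs?
\end{problem}

For the second, let $E$ be the tree obtained from the claw by subdividing two of its edges once each. It contains both the fork and the co-gem as induced subgraphs. By Corollary~\ref{cor:classes}(e), a positive answer to the following would give $\had_2^+\ge\chi$ for all $\{E,\text{antifork}\}$-free graphs. Karthick and Maffray~\cite{KM} proved the bound when $P_6$ is excluded as well.

\begin{problem}
Does every $\{E,\text{diamond}\}$-free graph $G$ satisfy $\chi(G)\le\omega(G)+1$?
\end{problem}

\end{document}
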